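\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Infinitesimal generators via rescaling]{The Julia-Wolff-Carath\'eodory theorem for infinitesimal generators via rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bracci-Shoikhet theorem on angular derivatives of infinitesimal generators in the unit ball of $\C^n$. It uses only the Schwarz-Pick lemma, Montel's theorem and the minimum principle. The same argument gives, with no further hypothesis, the two limits left open by Bracci and Shoikhet.
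\end{abstract}

\maketitle

\section{Introduction}

The Julia-Wolff-Carath\'eodory theorem describes the derivative of a holomorphic self-map of the unit disc near a boundary point of finite dilation. W.~Rudin \cite[Theorem 8.5.6]{Ru} extended it to the unit ball $\B^n$ of $\C^n$, and F.~Bracci and D.~Shoikhet \cite{BS} found a counterpart for semicomplete vector fields. The purpose of this note is to give an elementary proof of their theorem.

Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$, and write $z=(z_1,z'')\in\C\times\C^{n-1}$. The {\sl Kor\'anyi regions} at the point $e_1\in\de\B^n$ are the sets
\[
K(R):=\Big\{z\in\B^n: |1-z_1|\leq \frac R2(1-\|z\|^2)\Big\},\qquad R\geq 1.
\]
A function is {\sl $K$-bounded} if it is bounded on each of them. A sequence in $\B^n$ converging to $e_1$ is {\sl restricted} if, along it,
\begin{equation}\label{restricted}
\frac{|1-z_1|}{1-|z_1|^2}\ \hbox{ is bounded}\qquad\hbox{and}\qquad \frac{\|z''\|^2}{1-|z_1|^2}\to 0.
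\end{equation}
We write $\angle_K\lim_{z\to e_1}f(z)=L$ if $f$ tends to $L$ along all restricted sequences.

An {\sl infinitesimal generator} is a holomorphic vector field $G=(G_1,G''):\B^n\to\C^n$ whose flow $\phi_s:\B^n\to\B^n$ exists for all times $s\geq 0$. We set $\de_kG_j(z):=\la dG_z(e_k),e_j\ra$. Boundary regular null points and their dilations are recalled in Definition \ref{BRNP}.

\begin{theorem}[{Bracci-Shoikhet \cite[Theorem 1.2]{BS}}]\label{main}
Let $G$ be an infinitesimal generator on $\B^n$ such that
\begin{equation}\label{hyp}
\frac{|G_1(z)|}{|1-z_1|}\quad\hbox{and}\quad\frac{\|G''(z)\|}{|1-z_1|^{1/2}}\quad\hbox{are $K$-bounded.}
\end{equation}
Then $e_1$ is a boundary regular null point of $G$. If $\beta\in\R$ is its dilation, then for $j,k=2,\ldots,n$:
\begin{itemize}
\item[(1$'$)] $\de_1G_1$ and $\de_kG_j$ are $K$-bounded,
\item[(1$''$)] $\de_jG_1(z)/(1-z_1)^{1/2}$ is $K$-bounded,
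\item[(1$'''$)] $(1-z_1)^{1/2}\de_1G_j(z)$ is $K$-bounded,
\item[(2)] $\angle_K\lim_{z\to e_1}G_1(z)/(z_1-1)=\beta$,
\item[(3)] $\angle_K\lim_{z\to e_1}\de_1G_1(z)=\beta$,
\item[(4)] $\angle_K\lim_{z\to e_1}\de_jG_1(z)=0$.
\end{itemize}
\end{theorem}

The proof in \cite{BS} obtains the bounds from four separate Cauchy estimates in nested Kor\'anyi regions. It takes the radial version of (2) from a theorem of M.~Elin, S.~Reich and D.~Shoikhet \cite{ERS}, which relies on the Riesz-Herglotz formula, and the radial version of (3) from \cite[Theorem 0.4]{BCD}. It then passes to restricted limits by the Lindel\"of-\v Cirka theorem, and reaches (4) by reducing $G$ to complex geodesics. M.~Abate and J.~Raissy \cite{AR}, who extended the theorem to exponents smaller than $1/2$, also use Cauchy estimates and the same three theorems.

None of these three theorems is needed here. We magnify the ball at $e_1$ by affine maps. Hypothesis \eqref{hyp} says that the magnified vector fields form a normal family, and the functions in (1$'$)--(1$'''$) are, in modulus, the entries of their Jacobian matrices. This gives all the bounds at once. In the limit, the infinitesimal Julia inequality becomes an equality at an {\sl interior} point. The minimum principle then determines the first component of the limit field on the normal line, and (2) and (3) are read off from it.

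Rescaling is a classical device, going back to Montel's proof of his theorem on limits in a sector and, in several variables, to S.~Pinchuk (see \cite{Pi}). L.~Arosio and M.~Fiacchi \cite{AF} used it, together with Gromov hyperbolicity, to extend Rudin's theorem to maps between convex domains of finite type. The short computation of Section \ref{due} is taken from \cite{ERS} and is reproduced in full. Section \ref{tre} contains the rescaling, and Theorem \ref{main} is proved in Section \ref{quattro}. Subsection \ref{further}, which is not needed for that proof, answers a question raised in \cite[Section 4.1]{BS}. The results of \cite{BS} on higher order jets are not considered in this note.

\section{Infinitesimal generators and boundary regular null points}\label{due}

Let $u(z):=-(1-\|z\|^2)/|1-z_1|^2$ be the pluricomplex Poisson kernel at $e_1$. Given an infinitesimal generator $G$, set
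\begin{equation}\label{D}
h(z):=\frac{G_1(z)}{z_1-1},\qquad
D(z):=-\frac{du_z\cdot G(z)}{u(z)}=2\Re\left[\frac{\la G(z),z\ra}{1-\|z\|^2}+h(z)\right].
\end{equation}

\begin{definition}[{\cite[Definition 2.2]{BS}}]\label{BRNP}
The point $e_1$ is a {\sl boundary regular null point} of $G$ if $\beta:=\sup_{\B^n}D$ is finite. In this case $\beta$ is the {\sl dilation} of $G$ at $e_1$.
\end{definition}

From now on $G$ is an infinitesimal generator satisfying \eqref{hyp}. The radius ending at $e_1$ lies in $K(2)$, so there is $M>0$ such that
\begin{equation}\label{radial}
|h(re_1)|\leq M,\qquad \|G''(re_1)\|\leq M(1-r)^{1/2},\qquad 0\leq r<1.
\end{equation}
In particular $G(re_1)\to 0$ as $r\to 1$.

\begin{lemma}[cf.\ \cite{ERS}]\label{julia}
The number $\beta=\sup_{\B^n}D$ is finite, and $\Re h(re_1)\to\beta$ as $r\to 1$.
\end{lemma}

\begin{proof}
Let $z,x\in\B^n$. The Schwarz-Pick lemma \cite[Theorem 8.1.4]{Ru}, applied to the holomorphic self-maps $\phi_s$, says that
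\[
\frac{|1-\la\phi_s(z),\phi_s(x)\ra|^2}{(1-\|\phi_s(z)\|^2)(1-\|\phi_s(x)\|^2)},\qquad s\geq 0,
\]
is largest at $s=0$. Taking the logarithmic derivative there, we get
\[
\frac{\Re\la G(z),z\ra}{1-\|z\|^2}-\Re\frac{\la G(z),x\ra+\la z,G(x)\ra}{1-\la z,x\ra}\leq-\frac{\Re\la G(x),x\ra}{1-\|x\|^2}.
\]
Put $x=re_1$ and let $r\to 1$. The left-hand side tends to $D(z)/2$, and the right-hand side equals $\frac{r}{1+r}\Re h(re_1)$. Hence $\beta\leq\liminf_{r\to 1}\Re h(re_1)\leq M$. On the other hand, \eqref{D} gives $\Re h(re_1)=\frac{1+r}{2}D(re_1)\leq\frac{1+r}{2}\beta$, so that $\limsup_{r\to 1}\Re h(re_1)\leq\beta$.
\end{proof}

\section{Rescaling of infinitesimal generators}\label{tre}

Let $\rho(w):=2\Re w_1-\|w''\|^2$ and let $\Omega:=\{w\in\C^n:\rho(w)>0\}$ be the Siegel domain. For $t>0$ consider the affine change of variables
\[
z=A_t(w):=(1-tw_1,\ t^{1/2}w'').
\]
It satisfies
\begin{equation}\label{scale}
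1-z_1=tw_1,\qquad 1-\|z\|^2=t\big(\rho(w)-t|w_1|^2\big).
\end{equation}
Thus the domains $A_t^{-1}(\B^n)$ increase to $\Omega$ as $t$ decreases to $0$. In the variable $w$ the vector field $G$ becomes
\begin{equation}\label{Ft}
F^t(w):=\big(-t^{-1}G_1(z),\ t^{-1/2}G''(z)\big)=\big(w_1h(z),\ t^{-1/2}G''(z)\big).
\end{equation}
Its Jacobian matrix, in block form with $j,k=2,\ldots,n$, is
\begin{equation}\label{jac}
dF^t_w=\begin{pmatrix}\de_1G_1(z)&-t^{-1/2}\de_kG_1(z)\\[1mm] -t^{1/2}\de_1G_j(z)&\de_kG_j(z)\end{pmatrix}.
\end{equation}

\begin{proposition}\label{limit}
Every sequence $t_m\to 0^+$ has a subsequence along which $F^{t_m}$ converges, uniformly on compact subsets of $\Omega$, to a holomorphic map $F:\Omega\to\C^n$. Every such limit satisfies
\[
F_1(\zeta e_1)=\beta\zeta\qquad\hbox{for }\Re\zeta>0.
\]
\end{proposition}

\begin{proof}
Let $L\subset\Omega$ be compact, and choose $0<c<C$ such that $\rho\geq 2c$ and $|w_1|\leq C$ on $L$. For $w\in L$ and $t\leq c/C^2$, \eqref{scale} gives $|1-z_1|\leq Ct$ and $1-\|z\|^2\geq ct$, hence $z\in K(2C/c)$. By \eqref{hyp} and \eqref{Ft}, the maps $F^t$ with $t\leq c/C^2$ are uniformly bounded on $L$. The first assertion now follows from Montel's theorem.

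Let $F=\lim F^{t_m}$. Note that
\[
\la G(z),z\ra=t\big[\la (F^t)''(w),w''\ra-(1-t\overline{w}_1)F^t_1(w)\big].
\]
Therefore the inequality $D(A_{t_m}(w))\leq\beta$ becomes, in the limit,
\begin{equation}\label{limjulia}
2\Re\left[\frac{\la F''(w),w''\ra-F_1(w)}{\rho(w)}+\frac{F_1(w)}{w_1}\right]\leq\beta,\qquad w\in\Omega.
\end{equation}
For $\Re\zeta>0$ set
\[
H(\zeta):=\frac{F_1(\zeta e_1)}{\zeta}=\lim_{m\to\infty}h\big((1-t_m\zeta)e_1\big),\qquad p(\zeta):=\frac{\beta-H(\zeta)}{\zeta}.
\]
At $w=\zeta e_1$ we have $\rho(w)=\zeta+\overline\zeta$, and \eqref{limjulia} reads $\Re\big(\overline\zeta H(\zeta)\big)\leq\beta\Re\zeta$. This means that $\Re p\geq 0$. But $\Re p(1)=0$ by Lemma \ref{julia}, so the holomorphic function $p$ is constant by the minimum principle. Finally, $|H|\leq M$ on $(0,+\infty)$ by \eqref{radial}, so $p(x)\to 0$ as $x\to+\infty$. Hence $p\equiv 0$, that is, $H\equiv\beta$.
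\end{proof}

\section{The Julia-Wolff-Carath\'eodory theorem}\label{quattro}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{julia}, $e_1$ is a boundary regular null point.

Consider a sequence $z^m\to e_1$ in a Kor\'anyi region $K(R)$, and set
\[
t_m:=|1-z^m_1|,\qquad w^m:=A_{t_m}^{-1}(z^m).
\]
By \eqref{scale}, the points $w^m$ lie in the compact set $\{|w_1|=1,\ \rho(w)\geq 2/R\}\subset\Omega$. After passing to a subsequence, $w^m\to w\in\Omega$ and $F^{t_m}\to F$ as in Proposition \ref{limit}. The derivatives also converge uniformly on compact sets, so
\begin{equation}\label{conv}
F^{t_m}(w^m)\to F(w),\qquad dF^{t_m}_{w^m}\to dF_w.
\end{equation}

(1$'$), (1$''$), (1$'''$) Suppose that one of these functions tends to infinity along a sequence $\{z^m\}\subset K(R)$. Then $z^m\to e_1$, because $e_1$ is the only point of $\de\B^n$ in the closure of $K(R)$. By \eqref{jac}, the modulus of the function at $z^m$ is that of an entry of $dF^{t_m}_{w^m}$. This contradicts \eqref{conv}.

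(2), (3) Let $\{z^m\}$ be restricted. By \eqref{restricted} it lies in a Kor\'anyi region, and
\[
\|(w^m)''\|^2=\frac{\|(z^m)''\|^2}{|1-z_1^m|}\leq\frac{2\|(z^m)''\|^2}{1-|z_1^m|^2}\to 0.
\]
Thus the point $w$ in \eqref{conv} has the form $\zeta e_1$. By \eqref{Ft}, \eqref{jac} and Proposition \ref{limit}, along the subsequence we have
\[
h(z^m)\to\frac{F_1(\zeta e_1)}{\zeta}=\beta,\qquad \de_1G_1(z^m)\to\de_1F_1(\zeta e_1)=\beta.
\]
The argument applies to every subsequence of $\{z^m\}$, so both limits hold along the whole sequence.

(4) By (1$''$), $\de_jG_1(z)=O(|1-z_1|^{1/2})$ in each Kor\'anyi region, hence along each restricted sequence.
\end{proof}

\subsection{The remaining limits of Rudin's theorem}\label{further}

Rudin's theorem for self-maps contains three more limits. Their analogues are (5), (6) and (7) below. Bracci and Shoikhet \cite[Section 4.1]{BS} asked whether (5) and (6) follow from \eqref{hyp}. Abate and Raissy \cite{AR} proved all three under the additional assumption that $e_1$ is a H\"older boundary null point, which prescribes a rate of convergence in (2). Like them, we test Julia's inequality slightly off the normal line. Since we do so after passing to the limit, no rate is required.

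\begin{proposition}\label{extra}
Under the hypotheses of Theorem \ref{main}, for $j=2,\ldots,n$:
\begin{itemize}
\item[(5)] $\angle_K\lim_{z\to e_1}G_j(z)/(1-z_1)^{1/2}=0$,
\item[(6)] $\angle_K\lim_{z\to e_1}(1-z_1)^{1/2}\de_1G_j(z)=0$,
\item[(7)] $\angle_K\lim_{z\to e_1}\de_jG_1(z)/(1-z_1)^{1/2}=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F$ be a limit as in Proposition \ref{limit}, and set $a(\zeta):=\de_jF_1(\zeta e_1)$ and $b(\zeta):=F_j(\zeta e_1)$ for $\Re\zeta>0$. Along the subsequence used in the proof of (2) and (3), the moduli of the three functions tend to $|b(\zeta)|$, $|b'(\zeta)|$ and $|a(\zeta)|$ respectively. So it suffices to show that $a\equiv b\equiv 0$.

Fix $\zeta$ and take $w=\zeta e_1+\lambda e_j$ with $\lambda\in\C$ small. Up to errors $O(|\lambda|^2)$, the quantities $\rho(w)$, $F_1(w)$ and $\la F''(w),w''\ra$ equal $\zeta+\overline\zeta$, $\beta\zeta+\lambda a(\zeta)$ and $\overline\lambda b(\zeta)$ respectively. The terms of order zero in \eqref{limjulia} cancel, leaving
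\[
\Re\Big[\lambda\Big(\overline{b(\zeta)}+\frac{\overline\zeta}{\zeta}\,a(\zeta)\Big)\Big]\leq O(|\lambda|^2).
\]
Since the argument of $\lambda$ is arbitrary, it follows that $\overline{b(\zeta)/\zeta}=-a(\zeta)/\zeta$. Thus $b(\zeta)/\zeta$ is both holomorphic and antiholomorphic, hence constant. By \eqref{radial} and \eqref{Ft}, $|b(x)|\leq Mx^{1/2}$ for all $x>0$. Letting $x\to+\infty$, we see that the constant is $0$. Hence $b\equiv 0$ and $a\equiv 0$.
\end{proof}

\begin{remark}
Definition \ref{BRNP} is known to be equivalent to a condition on the flow \cite[Theorem 0.4]{BCD}: each $\phi_s$ has non-tangential limit $e_1$ at $e_1$, and
\[
\alpha_s:=\liminf_{z\to e_1}\frac{1-\|\phi_s(z)\|}{1-\|z\|}=e^{\beta s}.
\]
Under \eqref{hyp} this form of the conclusion can also be checked directly. Let $U:=-1/u$. Integrating $D\leq\beta$ along the flow gives $U\circ\phi_s\leq e^{\beta s}U$. Since $U(z)\geq|1-z_1|^2$ on $\B^n$, and $U(z)\to 0$ as $z\to e_1$ in a Kor\'anyi region, $\phi_s(z)\to e_1$ in each such region.

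Next, $A_t^{-1}\circ\phi_s\circ A_t$ is the flow of $F^t$, and every limit $F$ satisfies $F(\zeta e_1)=\beta\zeta e_1$. By continuous dependence of trajectories on the vector field, $A_t^{-1}(\phi_s(A_t(e_1)))\to e^{\beta s}e_1$ as $t\to 0$. By \eqref{scale}, both $(1-\|\phi_s(z)\|)/(1-\|z\|)$ and $U(\phi_s(z))/U(z)$ then have radial limit $e^{\beta s}$. The first limit gives $\alpha_s\leq e^{\beta s}$. The second, combined with Julia's lemma $U\circ\phi_s\leq\alpha_sU$ \cite[Theorem 8.5.3]{Ru}, gives $\alpha_s\geq e^{\beta s}$.
\end{remark}

\end{document}
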